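\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Deformations of the tangent bundle]{Deformations of the tangent bundle: projective spaces and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

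\begin{abstract}
We prove Peternell's conjectural characterization of projective space, by the rigidity of its tangent bundle, for compact K\"ahler manifolds which have a compact group of automorphisms of dimension at least two, or an open orbit, or $b_2=1$ and a non-zero vector field. We also show that the tangent bundle of a two-dimensional ball quotient can be bent along totally geodesic curves. On finite covers this produces deformation spaces of arbitrarily large dimension, in contrast to Siu's rigidity theorem in higher dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deformations of the tangent bundle $T_X$ of a fixed manifold $X$ were studied for Calabi-Yau threefolds by physicists and by Huybrechts \cite{Huy95}, and for surfaces of general type by Cheung, Wong and Yau \cite{CWY03}. Peternell \cite{Pet20} posed the problem for all compact K\"ahler manifolds. We use his terminology.

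\begin{notation}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\geq 2$, and $\sEnd_0(T_X)$ is the sheaf of traceless endomorphisms. A first order deformation of $T_X$ is \emph{genuine} if its class has a non-zero component in $H^1(X,\sEnd_0(T_X))$. It is \emph{non-obstructed} if it extends to a deformation over a disc.
\end{notation}

There are two basic classes of manifolds whose tangent bundles have no genuine first order deformation: projective spaces and, by a theorem of Siu (see \cite[Section 1]{Pet20}), ball quotients of dimension at least three. Peternell asked whether $\PP_n$ is the only such manifold apart from ball quotients and their products \cite[Question 1.6]{Pet20}. He confirmed this for surfaces, Fano threefolds, hypersurfaces and several other classes; for hypersurfaces see also \cite{CCH25}. Some hypothesis is needed, since Gavran \cite{Gav21} and Wan \cite{Wan26} found manifolds with trivial canonical bundle and rigid tangent bundle. Our first result establishes the characterization in every dimension in the presence of symmetries.

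\begin{theorem}\label{A}
Assume that one of the following holds.
\begin{enumerate}
\item $b_2(X)=1$ and $H^0(X,T_X)\neq 0$.
\item $\mathrm{Aut}^0(X)$ has an open orbit.
\item A compact connected Lie group of dimension at least two acts effectively on $X$ by biholomorphisms.
\end{enumerate}
Then either $X\simeq\PP_n$, or $T_X$ has a genuine non-obstructed deformation. In particular, $H^1(X,\sEnd_0(T_X))=0$ if and only if $X\simeq \PP_n$.
\end{theorem}

This covers all homogeneous, toric and spherical manifolds, and all manifolds with a non-trivial action of $\mathrm{SL}_2$ or an effective action of $(\CC^*)^2$. Proposition \ref{sharp} shows that a circle action does not suffice in (3), and that the condition on $b_2$ cannot be dropped in (1).

The deformations have classes $v\otimes\alpha\in H^1(X,T_X\otimes\Omega^1_X)$, with $v$ a vector field and $\alpha\in H^1(X,\Omega^1_X)$. The vanishing of such a class has strong consequences.

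\begin{theorem}\label{B}
Let $\omega$ be a K\"ahler class, and suppose that
$$\mathfrak n_\omega:=\{v\in H^0(X,T_X)\mid v\otimes\omega=0\}\neq 0.$$
Then there is a meromorphic map $\pi:X\dashrightarrow Y$ to a compact K\"ahler manifold which induces a $\PP_k$-bundle $X^0\to Y^0$, $k\geq 1$, between dense Zariski open sets, such that every $v\in\mathfrak n_\omega$ is tangent to the fibers.
\end{theorem}

We then turn to two-dimensional ball quotients. Here $\chi(X,\sEnd_0(T_X))=0$, so the Riemann-Roch argument of \cite{CWY03} and \cite{Pet20} produces no deformation. One has $h^1(X,\sEnd_0(T_X))=h^0(X,S^2\Omega^1_X)$, but the obstruction space has the same dimension. Whether non-obstructed deformations exist was left open in \cite[Remark 3.6]{Pet20}.

\begin{theorem}\label{C}
Let $X$ be a compact two-dimensional ball quotient containing a compact immersed totally geodesic complex curve, and let $r\geq 1$.
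\begin{enumerate}
\item There are a finite \'etale cover $X'\to X$ and a holomorphic family $(\sE_t)_{t\in\CC^r}$ of pairwise non-isomorphic vector bundles on $X'$, with $\sE_0=T_{X'}$, with constant determinant, and with injective Kodaira-Spencer map at $0$.
\item If $X$ is arithmetic of the first type, then $X'$ can be chosen so that, in addition, the reduced Kuranishi space of $T_{X'}$ is singular.
\end{enumerate}
\end{theorem}

The hypothesis holds for all cocompact arithmetic lattices of the first type, that is, those defined by hermitian forms over CM fields. It also holds for all cocompact lattices commensurable with one containing a complex reflection in a line, such as the non-arithmetic ones of Deligne and Mostow. Sometimes no cover is needed: on Hirzebruch's surface with $c_1^2=5625$ we obtain an explicit family with $r=100$.

Several ideas used below have predecessors. On toric varieties the classes $v\otimes\alpha$ are the deformations of the Euler sequence used in \cite{DGKS14}. The restriction of deformations of $T_X$ to rational curves was studied by Hwang \cite{Hw10}. The proof of Theorem \ref{B} adapts the treatment of ample subsheaves of $T_X$ in \cite{Ara06} and \cite{ADK08}. The equation $\bar\partial A=v\otimes\omega$ is a metric-free weakening of the equation for Hamiltonian $2$-forms, which also leads to projective bundles \cite{ACGT04}. Theorem \ref{C} is modelled on the bending of real hyperbolic manifolds due to Thurston and to Johnson and Millson \cite{JM87}.

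Our methods do not decide Peternell's question for Fano manifolds without vector fields. They also leave open the following

\begin{question}
Can the tangent bundle of a compact two-dimensional ball quotient without totally geodesic curves have a genuine non-obstructed deformation?
\end{question}

\section{Some general results}

We recall some standard facts about a holomorphic vector field $v$ on $X$; see \cite{Fuj78a} and \cite[Theorem 1]{LS94}. The following are equivalent:
\begin{itemize}
\item $v$ has a zero;
\item every holomorphic $1$-form annihilates $v$;
\item $\iota_v\omega=0$ in $H^1(X,\sO_X)$ for one, or every, K\"ahler class $\omega$.
\end{itemize}
If they hold and $v\neq 0$, then $X$ is uniruled.

\begin{proposition}\label{integrate}
Let $v\in H^0(X,T_X)$.
\begin{enumerate}
\item If $v$ has no zero, then $T_X$ has a genuine non-obstructed deformation.
\item If $v$ has a zero, then for every $\alpha\in H^1(X,\Omega^1_X)$ the class $v\otimes\alpha$ is traceless and non-obstructed.
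\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a holomorphic $1$-form $\eta$ with $\eta(v)=1$. Then $T_X=\sO_X\oplus\ker\eta$, and $H^1(X,\sO_X)\neq 0$. Deform the first summand in $\mathrm{Pic}^0(X)$ and keep the second one fixed. Since $n\geq 2$, this deformation is genuine.

(2) The trace of $v\otimes\alpha$ is $\iota_v\alpha$. It vanishes because K\"ahler classes span $H^1(X,\Omega^1_X)$. Let
$$0\to\sO_X\xrightarrow{\ e\ }W\to T_X\to 0$$
be the extension with class $\alpha$. As $\iota_v\alpha=0$, the field $v$ lifts to $\tilde v\in H^0(X,W)$. For small $t$ we obtain vector bundles
$$\sE_t=W/\sO_X\cdot(e+t\tilde v).$$
Choose local splittings $s_i:T_X\to W$, with $s_j-s_i=e\otimes\alpha_{ij}$. They induce local isomorphisms $T_X\to\sE_t$. In $\sE_t$ we have $e=-t\tilde v$, hence
$$s_j\equiv s_i\circ(\id-t\,v\otimes\alpha_{ij}) \mod t^2.$$
So the Kodaira-Spencer class is $v\otimes\alpha$ up to sign.
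\end{proof}

\begin{corollary}\label{vanish}
If $T_X$ has no genuine non-obstructed deformation, then $v\otimes\alpha=0$ for all $v\in H^0(X,T_X)$ and all $\alpha\in H^1(X,\Omega^1_X)$.
\end{corollary}

For a free rational curve $f:\PP_1\to X$, let $(f^*T_X)^+$ be the sum of the summands of positive degree of $f^*T_X$.

\begin{lemma}\label{positive}
If $v\in\mathfrak n_\omega$, then $f^*v$ is a section of $(f^*T_X)^+$ for every free rational curve $f$.
\end{lemma}

\begin{proof}
Let $\eta\in H^0(\PP_1,f^*\Omega^1_X)$. The function $\eta(f^*v)$ is a constant $c$. The morphism $f^*(T_X\otimes\Omega^1_X)\to\Omega^1_{\PP_1}$ given by $\eta$ and by the pull-back of forms sends $f^*(v\otimes\omega)$ to $c\,f^*\omega$. Since $f^*\omega\neq 0$, we get $c=0$. Finally, $(f^*T_X)^+$ is the common kernel of all such $\eta$.
\end{proof}

\section{Vector fields and rational curves}

\begin{proof}[Proof of Theorem \ref{B}]
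Fix $0\neq v\in\mathfrak n_\omega$. Taking the trace gives $\iota_v\omega=0$, so $X$ is uniruled.

\smallskip\noindent
(A) Assume first that $X$ is projective. Fix a minimal covering family of rational curves. For general $x$, let $\mathcal C_x$ be its variety of minimal rational tangents, a subvariety of the space of lines in $T_xX$. We use the following results.
\begin{itemize}
\item The normalization of $\mathcal C_x$ is smooth (Kebekus, Hwang-Mok). At a general point of any component, given by a curve $f$ through $x$, the projective tangent space is the projectivized fiber of $(f^*T_X)^+$ at $x$. See \cite[Section 2]{Ara06}.
\item An irreducible projective variety whose general tangent spaces contain a fixed point is a cone with that point in its vertex. A cone with smooth normalization is linear \cite[Lemmas 4.2, 4.3]{Ara06}.
\item If $\mathcal C_x$ is a union of linear spaces for general $x$, then these are pairwise disjoint (Hwang; see \cite[Lemma 2.8]{ADK08}).
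\item If $\mathcal C_x$ is a linear space of dimension $k-1$ for general $x$, then a dense open set $X^0\subset X$ is a $\PP_k$-bundle, and the curves of the family meeting $X^0$ are lines in its fibers \cite[Theorem 1.1]{Ara06}.
\end{itemize}
By Lemma \ref{positive} and the first two items, every component of $\mathcal C_x$ is a linear space containing $[v(x)]$. By the third, $\mathcal C_x$ is irreducible. The fourth gives the bundle. Lemma \ref{positive}, applied to the lines in its fibers, shows that all of $\mathfrak n_\omega$ is tangent to the fibers.

\smallskip\noindent
(B) In general, let $M$ be a general fiber of the rational quotient of $X$ \cite{Cam04}. It is rationally connected, hence projective, and it has trivial normal bundle. For a free curve $f$ in $M$ we have $(f^*T_X)^+=(f^*T_M)^+$. Thus $v$ is tangent to $M$ and satisfies the conclusion of Lemma \ref{positive} on $M$. This is all that was used in (A). So $M$ contains a submanifold $F\simeq\PP_k$, $k\geq 1$, with trivial normal bundle. Its normal bundle in $X$ is then trivial too.

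Let $Y$ be the component of the Douady space of $X$ through $F$, and $U\to Y$ the universal family. The space $Y$ is compact \cite{Fuj78b}. Since $H^1(F,N_F)=0$, it is smooth of dimension $n-k$ at $[F]$, and $U\to X$ is \'etale along $F$. By properness there is a Zariski open neighborhood $Y^0$ of $[F]$ over which $U$ is smooth over $Y^0$ and \'etale over $X$. The members over $Y^0$ are K\"ahler deformations of $\PP_k$, hence isomorphic to $\PP_k$, and they have trivial normal bundles. By Lemma \ref{positive}, $\mathfrak n_\omega$ is tangent to all of them.

Suppose that two such members $F_1,F_2$ pass through a point where $v\neq 0$. Then $F_1\cap F_2$ has positive dimension, so it contains a compact curve. A neighborhood of $F_1$ in $X$ maps to a ball with $F_1$ as a fiber. Holomorphic functions on a connected neighborhood of a compact curve in $F_2\simeq\PP_k$ are constant. Hence $F_1=F_2$.

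So $U\to X$ is bimeromorphic, and it is an open embedding over $Y^0$. The space $Y$ is dominated by $X$, so it has a smooth K\"ahler model. Passing to this model and shrinking $Y^0$ completes the proof.
\end{proof}

\begin{lemma}\label{delta}
In the setting of Theorem \ref{B}, assume $\dim Y>0$. Then there is a class $\delta\in H^1(X,\Omega^1_X)$ which vanishes on the fibers of $X^0\to Y^0$ and satisfies
$$\int_Z\delta\wedge\omega^{\dim Z-1}>0$$
for every connected compact submanifold $Z\subset X$ which meets $X^0$ and on which $\pi$ is not constant.
\end{lemma}

\begin{proof}
Pull back a K\"ahler form $\omega_Y$ to a resolution of the indeterminacies of $\pi$ and push it forward to $X$. This gives a closed positive current which equals $\pi^*\omega_Y$ on $X^0$. Write it as $\delta+i\partial\bar\partial\varphi$, with $\delta$ smooth and $\varphi$ quasi-plurisubharmonic. The function $\varphi$ is smooth on $X^0$, so $\delta$ is exact on the fibers. Moreover $\varphi|Z\not\equiv-\infty$, and $\delta|Z+i\partial\bar\partial(\varphi|Z)$ is a non-zero positive current.
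\end{proof}

\begin{corollary}\label{b2}
If $b_2(X)=1$ and $X\not\simeq\PP_n$, then $v\mapsto v\otimes\omega$ is an injection $H^0(X,T_X)\to H^1(X,T_X\otimes\Omega^1_X)$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{B} applies, with $\dim Y>0$. Then $\delta$ is a non-zero class which is not a multiple of $\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, cases (1) and (2)]
Suppose that $T_X$ has no genuine non-obstructed deformation. By Corollary \ref{vanish}, $\mathfrak n_\omega=H^0(X,T_X)$. In case (1) we conclude by Corollary \ref{b2}. In case (2) the vector fields span $T_X$ on an open set, so $k=n$ in Theorem \ref{B}.
\end{proof}

\begin{remark}
If $v$ vanishes on a divisor $D$ with local equations $f_i$, then $v\otimes c_1(D)$ is the coboundary of the holomorphic cochain $v\otimes df_i/f_i$, up to a constant. So for $b_2=1$, Corollary \ref{b2} contains the theorem of Mori and Sumihiro \cite{MS78} that only $\PP_n$ has a non-zero vector field vanishing on an ample divisor.
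\end{remark}

\section{Compact groups of automorphisms}

In this section we prove case (3) of Theorem \ref{A}. The fibration $\pi$ may degenerate, so we compute on a component of the fixed locus of a torus rather than on $Y$.

\subsection{Set-up}
Passing to a subgroup, we may assume that the compact group $G$ is a two-dimensional torus or is locally isomorphic to $\mathrm{SU}(2)$. Let $S\subset G$ be a maximal torus. Let $\mathfrak s\subset\mathfrak g$ be the complexified Lie algebras, whose elements act as holomorphic vector fields.

We argue by contradiction and assume that $X\not\simeq\PP_n$ and that $T_X$ has no genuine non-obstructed deformation. By Corollary \ref{vanish} and Theorem \ref{B}, we have a $\PP_k$-bundle $X^0\to Y^0$ with $\dim Y>0$, and $G$ preserves each fiber. We represent the K\"ahler class $\omega$ and the class $\delta$ of Lemma \ref{delta} by $G$-invariant forms. Let $\nabla$ and $R$ be the connection and the curvature of the metric $\omega$.

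Fix a fiber $F$ and an $S$-fixed point $x\in F$. Let $Z$ be the component through $x$ of the fixed locus of $S$, and set $d=\dim Z$. We have a holomorphic and parallel weight decomposition
$$T_X|Z=T_Z\oplus\bigoplus_{\chi\neq 0}N_\chi .$$
The weights $\chi\in\mathfrak s^*$ are normalized by $\nabla_\zeta v=\chi(v)\zeta$ for $v\in\mathfrak s$ and $\zeta\in N_\chi$. They span $\mathfrak s^*$, since the action is effective. The torus acts trivially on $T_xX/T_xF=T_{\pi(x)}Y$. Therefore $N_{\chi,x}\subset T_xF$, and $T_xZ$ maps onto $T_{\pi(x)}Y$. So $d\geq 1$, and Lemma \ref{delta} gives
\begin{equation}\label{pos}
\int_Z\delta\wedge\omega^{d-1}>0 .
\end{equation}

Let $v\in\mathfrak g$ and let $\alpha$ be a $G$-invariant closed $(1,1)$-form. By Corollary \ref{vanish} there is a smooth endomorphism $A$ of $T_X$ such that
\begin{equation}\label{prim}
(\nabla_{\bar\eta}A)\,\xi=\alpha(\xi,\bar\eta)\,v
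\end{equation}
for all vectors $\xi,\eta$ of type $(1,0)$. We call $A$ a \emph{primitive} of $v\otimes\alpha$. If $v\in\mathfrak s$, we may take $A$ to be $S$-invariant by averaging. Then $A|Z$ preserves the weight decomposition, and it is holomorphic because $v|Z=0$. We write $B=A|T_Z$. The characteristic polynomial of $B$ is constant on $Z$.

\begin{lemma}\label{scalar}
Every primitive preserves $T_F$. If $v\in\mathfrak s$ and $A$ is an $S$-invariant primitive of $v\otimes\alpha$, then $A$ acts on each $N_\chi$ as a constant scalar $c_\chi$. If moreover $\alpha=\delta$, then all $c_\chi$ are equal.
\end{lemma}

\begin{proof}
Since $v$ is tangent to $F$, the map $T_F\to N_F$ induced by $A$ is holomorphic. It vanishes because $N_F$ is trivial. So $A|T_F$ is a primitive on $F$.

Now let $v\in\mathfrak s$. Choose an $S$-invariant Fubini-Study form $\omega_0$ on $F$, and write
$$\alpha(\xi,\bar\eta)=a\,\omega_0(\xi,\bar\eta)+(\nabla_{\bar\eta}\beta)(\xi)\quad\text{on }F,$$
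with $a\in\CC$ and $\beta$ a $(1,0)$-form. The case $\alpha=\omega$, where $a\neq 0$, shows that $v\otimes\omega_0$ has a primitive $A_0$ on $F$.

Diagonalize the action of $S$ on $F$, and average $A_0$ over the product of the unitary groups of the weight spaces of $\CC^{k+1}$. The stabilizer of $x$ in this product acts irreducibly on each $N_{\chi,x}$. So $A_0$ is a scalar on each $N_{\chi,x}$. The endomorphism $A|T_F-aA_0-v\otimes\beta$ is holomorphic, hence a scalar, and $v(x)=0$. Thus $A$ is a scalar on each $N_{\chi,x}$. If $\alpha=\delta$, then $a=0$ and these scalars agree.

The same argument applies at every point of the dense subset $Z\cap X^0$ of $Z$. The scalars are holomorphic functions on $Z$, hence constant.
\end{proof}

\subsection{A determinant formula}
Let $r_\chi$ be the rank of $N_\chi$. The formula $\rho_\chi(\xi,\bar\eta)=\tr\big(R(\xi,\bar\eta)|N_\chi\big)$ defines a closed $(1,1)$-form on $Z$, the curvature of $\det N_\chi$.

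\begin{proposition}\label{det}
Let $v\in\mathfrak s$, and let $A$ be an $S$-invariant primitive of $v\otimes\alpha$. Then for every weight $\chi$ and every $t\in\CC$,
\begin{equation}\label{key}
\int_Z\big(t\rho_\chi+r_\chi\,\chi(v)\,\alpha\big)^d=\det(t+B-c_\chi)\int_Z\rho_\chi^d .
\end{equation}
\end{proposition}

\begin{proof}
Let $p_\chi$ be the projection onto $N_\chi$. Define a $(1,0)$-form $\theta$ on $Z$ by letting $\theta(\xi)$ be the trace of
$$N_\chi\to N_\chi,\qquad \zeta\mapsto p_\chi\big((\nabla_\zeta A)\xi\big).$$
Let $\xi,\eta\in T_Z$ and $\zeta\in N_\chi$. The Ricci identity reads
$$\nabla^2_{\bar\eta,\zeta}A=\nabla^2_{\zeta,\bar\eta}A-[R(\zeta,\bar\eta),A].$$
Differentiating (\ref{prim}) and using $v|Z=0$, we get
$$(\nabla^2_{\zeta,\bar\eta}A)\xi=\chi(v)\,\alpha(\xi,\bar\eta)\,\zeta .$$
The K\"ahler symmetry $R(\zeta,\bar\eta)\xi=R(\xi,\bar\eta)\zeta\in N_\chi$ and Lemma \ref{scalar} give
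$$[R(\zeta,\bar\eta),A]\,\xi=R\big((B-c_\chi)\xi,\bar\eta\big)\zeta .$$
Take the trace over $\zeta$. Since the weight decomposition is parallel along $Z$, we obtain
$$(\nabla_{\bar\eta}\theta)(\xi)=r_\chi\,\chi(v)\,\alpha(\xi,\bar\eta)-\rho_\chi\big((B-c_\chi)\xi,\bar\eta\big).$$
So the $(1,1)$-form $\rho_\chi\big((t+B-c_\chi)\xi,\bar\eta\big)$ differs from $t\rho_\chi+r_\chi\chi(v)\alpha$ by a $\bar\partial$-exact form. Its $d$-th power equals $\det(t+B-c_\chi)\,\rho_\chi^d$ at every point. Stokes' theorem yields (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, case (3)]
We shall find $v\in\mathfrak s$, a weight $\chi$ with $\chi(v)\neq 0$, and $S$-invariant primitives $A_\omega$ of $v\otimes\omega$ and $A_\delta$ of $v\otimes\delta$ with the following property:
\begin{itemize}
\item[$(*)$] for $A_s=A_\omega+sA_\delta$, neither the scalar $c_\chi$ nor the characteristic polynomial of $B_s=A_s|T_Z$ depends on $s\in\CC$.
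\end{itemize}
Then (\ref{key}) with $t=0$ shows that $\int_Z(\omega+s\delta)^d$ does not depend on $s$. This contradicts (\ref{pos}).

\smallskip\noindent
(A) Suppose that $G$ is a torus. Choose linearly independent weights $\chi,\chi'$. Apply (\ref{key}) to $\chi'$, with $t=0$, $\alpha=\omega$ and a vector field outside $\ker\chi'$. This shows that $\int_Z\rho_{\chi'}^d\neq 0$.

Now choose $v$ with $\chi'(v)=0$ and $\chi(v)\neq 0$. Subtracting multiples of the identity, we arrange that $c_{\chi'}=0$ for both $A_\omega$ and $A_\delta$. By Lemma \ref{scalar}, $A_\delta$ then vanishes on $N_\chi$ as well. So $c_\chi$ does not depend on $s$. Formula (\ref{key}) for $\chi'$ and $A_s$ gives $\det(t+B_s)=t^d$. This proves $(*)$.

\smallskip\noindent
(B) Suppose that $\mathfrak g=\mathfrak{sl}_2$. For $\alpha\in\{\omega,\delta\}$ choose primitives $A_\alpha(v)$ which depend linearly on $v\in\mathfrak g$. By averaging, we may assume that $v\mapsto A_\alpha(v)$ is $G$-equivariant. We use twice that $\mathfrak g$ has no non-zero invariant linear form.

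First, $A_\alpha(v)$ induces a holomorphic, hence constant, endomorphism of $N_F=\sO_F\otimes T_{\pi(x)}Y$. As $G$ acts trivially on $T_{\pi(x)}Y$, this endomorphism is zero.

Second, write $\delta(\xi,\bar\eta)=(\nabla_{\bar\eta}\beta)(\xi)$ on $F$ with a $G$-invariant form $\beta$. Then $A_\delta(v)|T_F-v\otimes\beta$ is holomorphic, hence a scalar. This scalar is an invariant linear function of $v$, so it is zero.

Now take $0\neq v\in\mathfrak s$ and any weight $\chi$. The primitives $A_\alpha(v)$ are $S$-invariant, and $v(x)=0$. By what we have shown, $A_s$ maps $T_xX$ into $T_xF$, and its restriction to $T_xF$ does not depend on $s$. This proves $(*)$.
\end{proof}

\subsection{Circle actions}
There are compact four-dimensional ball quotients with the Betti numbers of $\PP_4$ \cite{PY09}. So the next statement shows that the bound in Theorem \ref{A}(3) is optimal.

\begin{proposition}\label{sharp}
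Let $Y$ be a compact ball quotient of dimension at least three with $b_1(Y)=0$ and $b_2(Y)=1$. Let $L$ be a sufficiently high power of $K_Y$. Then $X=\PP(\sO_Y\oplus L)$ has an effective $\CC^*$-action, and $H^1(X,\sEnd(T_X))=0$.
\end{proposition}

\begin{proof}
The group $\CC^*$ acts by scaling $L$. Let $\pi:X\to Y$ be the projection, and let $\mathcal P\subset\sEnd(T_X)$ be the sheaf of endomorphisms preserving $T_{X/Y}$. The quotient is $\pi^*T_Y\otimes\Omega^1_{X/Y}$, and its $H^1$ equals $H^0(Y,T_Y)=0$. So it suffices to show that $H^1(X,\mathcal P)=0$. Consider
$$0\to\sHom(\pi^*T_Y,T_{X/Y})\to\mathcal P\to\sO_X\oplus\pi^*\sEnd(T_Y)\to 0 .$$
The last term has no $H^1$, by Siu's theorem and because $b_1(Y)=0$. By Serre vanishing and duality, the $H^1$ of the first term is
$$H^1\big(Y,\Omega^1_Y\otimes(L^*\oplus\sO_Y\oplus L)\big)=H^1(Y,\Omega^1_Y)\simeq\CC .$$
The connecting map sends $(1,0)$ to the extension class of the relative tangent sequence, up to sign. This class is a non-zero multiple of $c_1(L)$. So the connecting map is surjective, and $H^1(X,\mathcal P)=0$.
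\end{proof}

\section{Ball quotients}

In this section $X=\Gamma\backslash\BB$ is a compact two-dimensional ball quotient, where $\BB=\{|w|^2+|z|^2<1\}$. We identify $(w,z)$ with the negative line spanned by $(w,z,1)$ in $\CC^{2,1}$, and we write $e_1,e_2,e_3$ for the standard basis. Recall that $K_X$ is ample and that
$$K_X^2=3c_2(X)=9\chi(X,\sO_X).$$

\subsection{Bending}
All totally geodesic complex discs in $\BB$ are equivalent to $\Delta=\{z=0\}$. The automorphisms of $\BB$ preserving $\Delta$ are the maps
$$(w,z)\mapsto\Big(\frac{aw+b}{\bar bw+\bar a},\ \frac{uz}{\bar bw+\bar a}\Big),\qquad |a|^2-|b|^2=1,\quad |u|=1 .$$
Such a map preserves the vector field $z\partial_z$ and multiplies the form $dw/z^2$ by $u^{-2}$. Hence it also multiplies the meromorphic endomorphism
$$\nu=\frac{1}{z}\,\partial_z\otimes dw$$
of $T_\BB$ by $u^{-2}$. Note that $\nu^2=0$.

\begin{definition}
A smooth connected compact totally geodesic curve $C\subset X$ is \emph{admissible} if $N_C^{\otimes 2}\simeq T_C$.
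\end{definition}

After a conjugation we may write $C=\Gamma_C\backslash\Delta$. The bundle $K_C\otimes N_C^{\otimes 2}$ is the unitary flat line bundle with multivalued frame $dw\otimes\partial_z^{\otimes 2}$. So $C$ is admissible if and only if $u^2=1$ on $\Gamma_C$. The covering $\Gamma_C\backslash\BB\to X$ is injective near $\Gamma_C\backslash\Delta$. Thus for admissible $C$, the endomorphism $\nu$ is defined on a whole neighborhood of $C$ in $X$. If $C$ has genus $g$, then
\begin{equation}\label{numbers}
C^2=1-g<0,\qquad K_X\cdot C=3(g-1).
\end{equation}

Let $C_1,\dots,C_r$ be disjoint admissible curves, with endomorphisms $\nu_i$ defined on disjoint neighborhoods $U_i$, and set $C=\sum C_i$. For $t\in\CC^r$ we define a subsheaf $\sE_t\subset T_X(C)$ by
$$\sE_t=T_X\ \text{ on }X\setminus C,\qquad \sE_t=(\id+t_i\nu_i)\,T_X\ \text{ on }U_i .$$
Near $C_i$ it has the local frame $\partial_w+t_iz^{-1}\partial_z,\ \partial_z$. So $(\sE_t)$ is a holomorphic family of vector bundles with $\sE_0=T_X$ and $\det\sE_t=\det T_X$. We call it the \emph{bending} of $T_X$ along $C$.

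\begin{theorem}\label{bend}
Let $C_1,\dots,C_r$ be disjoint admissible curves of genera $g_i$, and assume that
$$\sum_i(g_i-1)<\chi(X,\sO_X).$$
Then the bundles $\sE_t$ are pairwise non-isomorphic, and the Kodaira-Spencer map $\CC^r\to H^1(X,\sEnd_0(T_X))$ is injective.
\end{theorem}

The proof rests on a vanishing statement.

\begin{lemma}\label{nopoles}
Under these assumptions, $H^0(X,\sEnd_0(T_X)(C))=0$.
\end{lemma}

\begin{proof}
We first claim that every saturated line bundle $M\subset\Omega^1_X$ satisfies $K_X\cdot M\leq c_2(X)$. Indeed, $c_2(X)\geq M\cdot(K_X-M)$. If the claim failed, then $M^2>0$ and $K_X\cdot M>0$, so $M$ would be big. But a line bundle in $\Omega^1_X$ has Kodaira dimension at most one, by Bogomolov's theorem \cite{Bog78}.

Now let $\phi:\Omega^1_X\to\Omega^1_X(C)$ be non-zero and traceless. By (\ref{numbers}) we have $H^0(X,\sO_X(2C))=\CC$, so $\det\phi$ is constant. Hence $\phi-\lambda\,\id$ has generic rank one for some $\lambda\in\CC$. Let $M_1$ be its kernel, and $M_2(C)$ the saturation of its image. Then $M_1+M_2+C-K_X$ is effective or zero. By (\ref{numbers}) and our assumption, $K_X\cdot C<c_2(X)$. Therefore
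$$K_X^2\leq K_X\cdot M_1+K_X\cdot M_2+K_X\cdot C<3c_2(X),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bend}]
Consider the sequence
$$0\to\sEnd_0(T_X)\to\sEnd_0(T_X)(C)\to\sEnd_0(T_X)(C)|C\to 0 .$$
Up to sign, the Kodaira-Spencer class of $t\in\CC^r$ is the image of the polar part of $\sum t_i\nu_i$ under the connecting map. This map is injective by Lemma \ref{nopoles}.

Next let $\psi:\sE_t\to\sE_s$ be an isomorphism, viewed as a meromorphic endomorphism of $T_X$. On $U_i$ the endomorphism
\begin{equation}\label{conj}
(\id-s_i\nu_i)\circ\psi\circ(\id+t_i\nu_i)
\end{equation}
is holomorphic. So $\psi$ has poles of order at most two along $C$. The normal bundle sequence gives a filtration of $\sEnd(T_X)|C_i$ whose quotients are line bundles of degree at most $g_i-1$. Since $2C_i^2=-2(g_i-1)$, the bundle $\sEnd(T_X)(2C)|C_i$ has no sections. Hence $\psi$ has at most simple poles.

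By Lemma \ref{nopoles} and since $H^0(X,\sO_X(C))=\CC$, the map $\psi$ is a non-zero constant. Then (\ref{conj}) is a non-zero multiple of $\id+(t_i-s_i)\nu_i$. This forces $s=t$.
\end{proof}

\begin{example}
Let $X$ be Hirzebruch's ball quotient \cite{Hir83}. It is the minimal resolution of the $(\mathbb Z/5)^5$-cover of $\PP_2$ branched along the six lines joining four general points. It has $K_X^2=5625$, so $\chi(X,\sO_X)=625$.

Over each of the four points the cover has $25$ singularities, each a cone over the Fermat quintic curve. So there are $100$ disjoint exceptional curves $C_i$ of genus $6$, with $N_{C_i}=\sO(-1)$ and $T_{C_i}=\sO(-2)$. Each is fixed pointwise by a non-trivial automorphism of $X$, hence is totally geodesic. Since $100\cdot 5<625$, Theorem \ref{bend} applies with $r=100$.
\end{example}

\subsection{Finite covers}

\begin{proof}[Proof of Theorem \ref{C}(1)]
After a finite \'etale cover, $\Gamma$ is a torsion free subgroup of $\mathrm{SU}(2,1)$. After a conjugation, the stabilizer $\Gamma_\Delta$ acts cocompactly on $\Delta$. It acts on the vector $e_2$ by a character $\lambda$.

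\smallskip\noindent
(A) We claim that $\lambda$ has finite order. The standard representation of $\Gamma$ defines an irreducible local system $V$ on $X$ with trivial determinant. It is cohomologically rigid: $H^1(\Gamma,\mathfrak{sl}_3(\CC))=0$ by Weil's theorem. Hence $V$ is integral, by Esnault and Groechenig \cite[Theorem 1.1]{EG18}. So the values of $\lambda$ are algebraic integers.

For each automorphism $\sigma$ of $\CC$, the local system $V^\sigma$ is again rigid. Therefore it underlies a polarized complex variation of Hodge structure \cite[Lemma 4.5]{Sim92}. Its pull-back to the compact curve $\Gamma_\Delta\backslash\Delta$ contains the rank one system $\lambda^\sigma$. Irreducible constituents of such a variation again underlie polarized variations \cite[1.12, 1.13]{Del87}. Thus $\lambda^\sigma$ is unitary. By Kronecker's theorem the values of $\lambda$ are roots of unity. The claim follows, since $\Gamma_\Delta$ is finitely generated.

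Consequently $\Lambda=\{\gamma\in\Gamma\mid\gamma e_2=e_2\}$ acts cocompactly on $\Delta$. On $\Lambda$ we have $u^2=1$.

\smallskip\noindent
(B) We use the standard separability argument; compare \cite{Ber00}. Let $R\subset\CC$ be the finitely generated ring generated by the entries of $\Gamma$. If $\gamma\in\Gamma\setminus\Lambda$, then $\gamma e_2\not\equiv e_2$ modulo some maximal ideal $\mathfrak m$ of $R$. The field $R/\mathfrak m$ is finite. So the stabilizer of $e_2$ modulo $\mathfrak m$ has finite index in $\Gamma$, contains $\Lambda$, and omits $\gamma$.

Taking intersections, we can omit any finite subset of $\Gamma\setminus\Lambda$. As $\Lambda$ has infinite index, we can also make the index as large as we like.

\smallskip\noindent
(C) Choose a compact set $D\subset\Delta$ with $\Lambda D=\Delta$. Choose $\Gamma_1\supset\Lambda$ of finite index which omits the finitely many $\gamma\notin\Lambda$ with $\gamma D\cap D\neq\emptyset$. Then every $\gamma\in\Gamma_1$ with $\gamma\Delta\cap\Delta\neq\emptyset$ lies in $\Lambda$. So $C=\Lambda\backslash\Delta$ is an admissible curve in $X_1=\Gamma_1\backslash\BB$. If the index is large, then
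$$g(C)-1<\chi(X_1,\sO_{X_1}).$$
By (B) there is a subgroup of $\Gamma_1$ of finite index at least $r$ which contains $\Lambda$. Let $\Gamma'$ be its normal core in $\Gamma_1$, and set $X'=\Gamma'\backslash\BB$. The preimage of $C$ in $X'$ consists of $[\Gamma_1:\Gamma'\Lambda]\geq r$ disjoint admissible curves. Both $\sum(g_i-1)$ and $\chi(\sO)$ are multiplied by the degree of the cover. So Theorem \ref{bend} applies to any $r$ of these curves.
\end{proof}

By the last argument, the conclusion of Theorem \ref{C}(1) also holds on every finite \'etale cover of $X'$.

\subsection{Obstructions}

\begin{proposition}\label{obstructed}
Let $C,C'\subset X$ be admissible curves which meet in exactly one point $p$, orthogonally. Assume that $\Omega^1_X$ is generated by global sections at $p$. Then the reduced Kuranishi space of the tangent bundle is singular, for $X$ and for all its finite \'etale covers.
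\end{proposition}

\begin{proof}
Let $\beta,\beta'\in H^1(X,\sEnd(T_X))$ be the Kodaira-Spencer classes of the bendings along $C$ and $C'$. They are non-obstructed, so their Yoneda squares vanish. We show that $\beta\beta'+\beta'\beta\neq 0$.

Choose ball coordinates centered at $p$ with $C=\{z=0\}$ and $C'=\{w=0\}$. Then $\nu=z^{-1}\partial_z\otimes dw$ and $\nu'=w^{-1}\partial_w\otimes dz$, so that
$$[\nu,\nu']=\frac{H}{zw},\qquad H=\partial_z\otimes dz-\partial_w\otimes dw .$$
Let $\kappa$ be a cut-off function which equals $1$ near $C$, is supported in a thin neighborhood of $C$, and depends only on $|z|$ near $p$. Choose $\kappa'$ for $C'$ in the same way. Up to sign, $\beta$ and $\beta'$ are represented by $\bar\partial\kappa\cdot\nu$ and $\bar\partial\kappa'\cdot\nu'$. Hence $\beta\beta'+\beta'\beta$ is represented by $\bar\partial\kappa\wedge\bar\partial\kappa'\cdot[\nu,\nu']$, which is supported near $p$.

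Let $q\in H^0(X,\sEnd(T_X)\otimes K_X)$, and write $q=q_0\,dw\wedge dz$ near $p$. By Cauchy's formula, the Serre pairing of $q$ with our class is
$$\int\tr(q_0H)\,\frac{\bar\partial\kappa\wedge\bar\partial\kappa'\wedge dw\wedge dz}{zw}=\pm4\pi^2\,\tr(q_0H)(p).$$
The bundle $\sEnd(T_X)\otimes K_X\simeq\Omega^1_X\otimes\Omega^1_X$ is generated by global sections at $p$. So this number is non-zero for some $q$.

Thus $(\beta+\beta')^2\neq 0$, and $\beta+\beta'$ is obstructed. If the reduced Kuranishi space were smooth, the non-obstructed classes would form a vector space. Hence it is singular. Pull-back by a finite \'etale cover is injective on cohomology, so the same argument applies on every such cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
By assumption there are a CM field $E\subset\CC$, with totally real subfield $E_0\neq\mathbb Q$, and a hermitian form $h=\mathrm{diag}(a_1,a_2,a_3)$, $a_i\in\sO_{E_0}$, with the following properties. We have $a_1,a_2>0>a_3$, the form is definite at the other real places of $E_0$, and $\Gamma$ is commensurable with $\mathrm{SU}(h,\sO_E)$.

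Rescaling the coordinates identifies the ball of $h$ with $\BB$. Let $\Delta_1$ and $\Delta_2$ be the discs orthogonal to $e_1$ and $e_2$. They meet orthogonally at the origin. Let $\Gamma(N)$ denote the principal congruence subgroup of level $N$. It suffices to find one surface in this commensurability class to which Proposition \ref{obstructed} applies. Indeed, we can then take a common cover with the surface from part (1).

\smallskip\noindent
(A) Consider the holomorphic $1$-forms on $\BB$ which are invariant under some $\Gamma(N)$. This space is non-zero by theorems of Kazhdan \cite{Kaz77} and Shimura \cite{Shi79}. It is stable under $\mathrm{SU}(h,E)$, which is dense in $\mathrm{SU}(2,1)$. So one of its elements does not vanish at the origin. The stabilizer of $e_3$ in $\mathrm{SU}(h,E)$ is dense in $\mathrm{SU}(2)$, so it acts irreducibly on the cotangent space there. Hence for sufficiently divisible $N\in\mathbb N$, the $\Gamma(N)$-invariant forms span the cotangent space at the origin.

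\smallskip\noindent
(B) Let $\gamma\in\Gamma(N)$ and $i,j\in\{1,2\}$, and suppose that $\gamma\Delta_j\cap\Delta_i\neq\emptyset$. Then $\gamma e_j$ and $e_i$ lie in a positive definite plane. The Cauchy-Schwarz inequality gives $|\gamma_{ij}|^2\leq a_j/a_i$. The conjugate inequalities hold at the other places, where $h$ is definite. For large $N$, all conjugates of the algebraic integer $(\gamma_{ij}-\delta_{ij})/N$ therefore have absolute value less than one. Thus
$$\gamma_{ij}=\delta_{ij}.$$
If $i=j$, we have equality in the Cauchy-Schwarz inequality, so $\gamma e_i=e_i$. The stabilizer of $e_i$ in $\Gamma(N)$ is an arithmetic subgroup of an anisotropic form of $\mathrm{SU}(1,1)$, so it acts cocompactly on $\Delta_i$. Hence $\Delta_1$ and $\Delta_2$ project to admissible curves in the quotient by any subgroup of finite index in $\Gamma(N)$.

\smallskip\noindent
(C) Fix $N\geq 3$ as in (A) and (B). Let $\Lambda$ be the stabilizer of $e_2$ in $\Gamma(N)$, and set $\Gamma'=\Lambda\cdot\Gamma(Na_1)$. Every intersection point of the two curves in $\Gamma'\backslash\BB$ is the image of a point of $\gamma\Delta_1\cap\Delta_2$ with $\gamma\in\Gamma(Na_1)$. By (B), $\gamma e_1=(x,0,y)$, where $a_1|x|^2+a_3|y|^2=a_1$. The matrix
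$$\gamma'=\begin{pmatrix}x&0&-a_3\bar y/a_1\\0&1&0\\y&0&\bar x\end{pmatrix}$$
lies in $\Lambda$ and satisfies $\gamma'e_1=\gamma e_1$. So $\gamma\Delta_1\cap\Delta_2=\gamma'(\Delta_1\cap\Delta_2)$. The two curves therefore meet only in the image of the origin, and Proposition \ref{obstructed} applies.
\end{proof}

\begin{thebibliography}{DGKS14}

\bibitem[ACGT04]{ACGT04} V. Apostolov, D. Calderbank, P. Gauduchon, C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II. Global classification}, J. Differential Geom. 68 (2004).

\bibitem[ADK08]{ADK08} C. Araujo, S. Druel, S. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. 174 (2008); numbering as in arXiv:0707.4310.

\bibitem[Ara06]{Ara06} C. Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. 335 (2006); numbering as in arXiv:math/0410584.

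\bibitem[Ber00]{Ber00} N. Bergeron, \emph{Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. 46 (2000).

\bibitem[Bog78]{Bog78} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem[Cam04]{Cam04} F. Campana, \emph{Orbifolds, special varieties and classification theory: an appendix}, Ann. Inst. Fourier 54 (2004).

\bibitem[CCH25]{CCH25} I. Choe, K. Chung, J.-M. Hwang, \emph{Deformations of the tangent bundle of a projective hypersurface}, arXiv:2506.20085.

\bibitem[CWY03]{CWY03} W.-S. Cheung, B. Wong, S. S.-T. Yau, \emph{Some remarks on the local moduli of tangent bundles over complex surfaces}, Amer. J. Math. 125 (2003).

\bibitem[Del87]{Del87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

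\bibitem[DGKS14]{DGKS14} R. Donagi, J. Guffin, S. Katz, E. Sharpe, \emph{A mathematical theory of quantum sheaf cohomology}, Asian J. Math. 18 (2014).

\bibitem[EG18]{EG18} H. Esnault, M. Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. 24 (2018).

\bibitem[Fuj78a]{Fuj78a} A. Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).

\bibitem[Fuj78b]{Fuj78b} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978).

\bibitem[Gav21]{Gav21} V. Gavran, \emph{Tangent bundle of a manifold of $K3^{[2]}$-type is rigid}, arXiv:2103.13522.

\bibitem[Hir83]{Hir83} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[Huy95]{Huy95} D. Huybrechts, \emph{The tangent bundle of a Calabi-Yau manifold -- deformations and restriction to rational curves}, Comm. Math. Phys. 171 (1995).

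\bibitem[Hw10]{Hw10} J.-M. Hwang, \emph{Deformations of the tangent bundle and their restriction to standard rational curves}, Acta Math. Vietnam. 35 (2010).

\bibitem[JM87]{JM87} D. Johnson, J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[Kaz77]{Kaz77} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977).

\bibitem[LS94]{LS94} C. LeBrun, S. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994).

\bibitem[MS78]{MS78} S. Mori, H. Sumihiro, \emph{On Hartshorne's conjecture}, J. Math. Kyoto Univ. 18 (1978).

\bibitem[Pet20]{Pet20} T. Peternell, \emph{Deformations of the tangent bundle of projective manifolds}, Internat. J. Math. 31 (2020), 2050087; arXiv:1910.07984.

\bibitem[PY09]{PY09} G. Prasad, S.-K. Yeung, \emph{Arithmetic fake projective spaces and arithmetic fake Grassmannians}, Amer. J. Math. 131 (2009).

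\bibitem[Shi79]{Shi79} G. Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan 31 (1979).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Wan26]{Wan26} X. Wan, \emph{Rigid and obstructed tangent bundles on Calabi-Yau threefolds}, arXiv:2609.27271.

\end{thebibliography}

\end{document}
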